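\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rems}[theo]{Remarks}
\def\g{\mathfrak}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\E{\mathscr E}
\def\Sc{\mathscr S}
\def\D{\mathscr D}
\def\P{\mathscr P}
\def\ot{\mathbin{\widehat\otimes}}
\def\quot{/\!/}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\codim}{codim}
\title{On covariant distributions in the representations of real reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a real simple group, we prove that in all but finitely many faithful representations without trivial summand, every covariant distribution is a finite sum of invariant distributions multiplied by covariant polynomials. The same holds for any real reductive group acting on sufficiently many copies of a faithful unimodular representation. We also determine the representations in which smooth covariant functions decompose in this way.
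\end{abstract}

\maketitle

\section{Introduction}

Consider a real reductive group $G$, a real representation $E$ and a complex representation $V$, both algebraic. The covariant polynomials $E\to V$ form a finitely generated module over the invariant polynomials; let $P_1,\dots,P_r$ be generators. Invariant distributions $\theta_1,\dots,\theta_r$ on $E$ give rise to a covariant distribution
\begin{equation}\label{fact}
T=\theta_1P_1+\cdots+\theta_rP_r .
\end{equation}

When $G$ is compact, all covariant distributions are of this form. This is due to Oksak \cite{O} for cofree actions and to Saidi \cite{Sa} in general. The analogue for smooth functions is found in Poénaru's book \cite{P}, and rests on a theorem of Schwarz \cite{S1}.

For noncompact groups, the results we know of concern a few particular representations. Oksak and Todorov \cite{OT} studied the Lorentz group acting on one vector, and Lavaud \cite{La} the nilpotent cone of $sl(2,\R)$. Bouaziz \cite{B} took up the adjoint representation of a reductive Lie algebra $\g g$. He obtained (\ref{fact}) for smooth functions, for distributions when $\g g=sl(2,\R)$, and, when $V=\g g$, with coefficients $\theta_i$ that need not be invariant. The general question behind these works is the following.

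\smallskip
\emph{For which representations of a noncompact reductive group does the theorem of Oksak and Saidi remain true?}
\smallskip

It can fail, already for $SL(2,\R)$ acting on $\R^2$. Our main result is that for a simple group such failures are finite in number. More precisely (Corollaries \ref{copies} and \ref{simple}):

\smallskip
\emph{Let $E$ be faithful. Every covariant distribution on $E$, with values in any $V$, is of the form \eqref{fact} with invariant $\theta_i$, in each of the following cases.}

(a) \emph{$G_\C$ is connected, $\g g$ is simple, and $\dim E/E^G$ exceeds a constant depending only on $G$.}

(b) \emph{$G$ is any real reductive group, and $E$ contains $n$ copies of a unimodular representation $F$ with finite kernel, where $n\geq\max(8\dim F,2\dim G)+2$.}

\emph{If $T$ is tempered, the $\theta_i$ can be chosen tempered.}
\smallskip

The same conclusion holds for the Lorentz group acting on $n\geq 9$ vectors. The adjoint representation itself is among the finitely many cases that (a) leaves aside, and we say nothing new about distributions on it.

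The proof combines Malgrange's division theorem with a vanishing theorem, proved in Section 4: under these hypotheses, the higher cohomology of $G$ with coefficients in the tempered distributions on $E$ is zero. To prove it we play a support condition against its Fourier transform. For invariant distributions, that is in degree zero, this device is well known; see \cite{KR} for its use with the oscillator representation and \cite{AG1} for its use with characteristic varieties. Here it is applied to cohomology classes. Conditions on the codimension of the non-principal locus, which we also need, were used systematically by Schwarz \cite{S2}.

For smooth functions we give a complete answer (Theorem \ref{lisse}). The decomposition holds for all $V$ if and only if the stabilizer of each point with closed orbit is Zariski dense in its complex stabilizer. This contains the smooth results of \cite{P} and, for functions defined on all of $\g g$, of \cite{B}.

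\section{Notations}

Let $G_\C$ be a reductive algebraic group defined over $\R$, possibly disconnected, and let $G$ be an open subgroup of its real points which is Zariski dense. We write $\g g$ for the Lie algebra of $G$, $K$ for a maximal compact subgroup, and $G^x$ for the stabilizer of $x$. We let $\|g\|$ be the larger of the norms of $g$ and $g^{-1}$ in a faithful representation.

The letters $E,F$ denote real representations of $G$ whose complexifications are rational representations of $G_\C$, and $V$ denotes a finite dimensional rational representation of $G_\C$. The words \emph{kernel} and \emph{faithful} refer to $G_\C$. We call $F$ \emph{unimodular} if $|\det|=1$ on $G$.

The spaces of polynomials, smooth functions, distributions and tempered distributions on $E$ with values in $V$ are $\P(E,V)$, $\E(E,V)$, $\D'(E,V)$ and $\Sc'(E,V)$; we omit $V$ when $V=\C$. Their $G$-invariant elements are called \emph{covariant}. We fix homogeneous generators $P_1,\dots,P_r$ of the module $\P(E,V)^G$, and real homogeneous generators $p=(p_1,\dots,p_s)$ of the algebra $\P(E)^G$.

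We use the following facts from \cite{L2,RS}.

R1. Each orbit closure contains a unique closed orbit. The space $E\quot G$ of closed orbits, with the quotient topology, is Hausdorff, and $p$ induces a proper map $E\quot G\to\R^s$. For each compact $C\subset\R^s$ there is an open ball $B$ with $p^{-1}(C)\subset G\cdot B$.

R2. Let $G\cdot x$ be closed. Then $G_\C\cdot x$ is closed and $H=G^x$ is reductive. Let $N$ be an $H$-stable complement of $\g g\cdot x$, let $p_N$ be a system of generators of $\P(N)^H$, and put $S=\{y\in N;\ |p_N(y)|<\varepsilon\}$. For small $\varepsilon$, the map $(g,y)\mapsto g(x+y)$ is a diffeomorphism of $G\times_HS$ onto the inverse image of an open subset of $E\quot G$.

In particular, a compactly supported smooth function of $p_N$ on $S$ extends by zero to a smooth invariant function on $E$.

\begin{lemme}\label{transport}
Let $C\subset\R^s$ be compact. There are a ball $B$ and constants $c,a$ such that every $x\in p^{-1}(C)$ can be written $x=gy$ with $y\in B$ and $\|g\|\leq c(1+|x|)^a$.
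\end{lemme}

\begin{proof}
We may take $C$ to be a closed ball, and $B$ as in R1. The supremum of $\inf\{\|g\|;\ g^{-1}x\in B\}$ over the $x\in p^{-1}(C)$ with $|x|\leq t$ is finite by compactness. It is a semialgebraic function of $t$, so it has polynomial growth.
\end{proof}

\section{Covariant functions}

\begin{theo}\label{lisse}
The following conditions on $(G,E)$ are equivalent:

{\rm(i)} for every $V$, each $f\in\E(E,V)^G$ can be written $f=\sum f_iP_i$ with $f_i\in\E(E)^G$;

{\rm(ii)} for every $x\in E$ with closed orbit, $G^x$ is Zariski dense in $G_\C^x$.
\end{theo}

\begin{proof}
Suppose that (ii) fails at $x$. The Zariski closure of $G^x$ is reductive, so it is the stabilizer in $G_\C$ of a vector $v$ in some $V$. With the notation of R2, the formula $f(g(x+y))=\chi(p_N(y))\,gv$, where $\chi$ is a cutoff function, defines a smooth covariant function with $f(x)=v$. Since the $P_i(x)$ are fixed by $G_\C^x$ and $v$ is not, (i) fails.

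We prove (ii)$\Rightarrow$(i) by induction on $\dim G$ and on the number of components of $G$. Write $E=E^G\oplus E_1$, with points $(t,x)$. We take the $p_i$ and $P_i$ on $E_1$. Let $\rho$ be a homogeneous sum of even powers of all the $p_i$.

\emph{First step: $f$ is supported in a set where $\rho$ stays in a compact subset of $]0,\infty[$.} Let $x\in E_1$ be nonzero with closed orbit, and apply R2 in $E_1$. Then $H\neq G$. The pair $(H,E^G\oplus N)$ satisfies (ii). Indeed, if $y\in S$ has a closed $H$-orbit, then $G\cdot(x+y)$ is closed, and $H^y=G^{x+y}$ is dense in $G_\C^{x+y}$, which contains $H_\C^y$.

By induction, $f(t,x+y)=\sum a_j(t,y)Q_j(y)$, with smooth $H$-invariant $a_j$ and with $Q_j\in\P(N,V)^H$. As $H$ is dense in $G_\C^x$, Luna's étale slice theorem \cite{L1} gives $Q_j(y)=\sum_i b_{ji}(y)P_i(x+y)$, where the $b_{ji}$ are quotients of $H$-invariant polynomials with denominators nonzero at $0$. So $f$ has the required form on $E^G\times G\cdot(x+S)$ for small $\varepsilon$. By R1, finitely many such sets cover the support of $f$, and we conclude with an invariant partition of unity.

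\emph{Second step: the general case.} The term of degree $k$ in the Taylor series of $f$ along $E^G$ is a covariant polynomial in $x$ depending smoothly on $t$. It can be written $\sum_iA_{ik}(t,p(x))P_i(x)$, with $A_{ik}$ a weighted homogeneous polynomial in $p$. Applying Borel's lemma to the series $\sum_kA_{ik}$, we may assume that $f$ is flat along $E^G$.

Then $f(t,x)=0$ when $\rho(x)=0$. Indeed, Lemma \ref{transport} applied to $2^jx$ gives $x=g_j(2^{-j}y_j)$ with $y_j$ bounded and $\|g_j\|=O(2^{aj})$. Thus $f(t,x)=g_jf(t,2^{-j}y_j)$ tends to $0$.

Choose $\chi\in C_c^\infty(]0,\infty[)$ with $\sum_{j\in\mathbb Z}\chi(\rho(2^jx))=1$ for $\rho(x)\neq0$, and put
$$f_j(t,x)=\chi(\rho(x))\,f(t,2^{-j}x).$$
Let $I\subset\,]0,\infty[$ be a compact interval containing $\operatorname{supp}\chi$ in its interior. Let $\mathcal F$ be the Fréchet space of smooth covariant functions supported in $\rho^{-1}(\operatorname{supp}\chi)$. Let $\mathcal G$ be the Fréchet space of families $(h_i)$ of smooth invariant functions supported in $\rho^{-1}(I)$ such that $\sum h_iP_i\in\mathcal F$. By the first step the map $\mathcal G\to\mathcal F$ is onto. It is therefore open, and lifts null sequences to null sequences.

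By flatness, there are integers $M_j\to\infty$ such that $2^{jM_j}f_j\to0$ as $j\to+\infty$. We can thus write $f_j=\sum_ih_{ij}P_i$, for $j\in\mathbb Z$, in such a way that $2^{jM}h_{ij}\to0$ as $j\to+\infty$ for every $M$. Consider
$$h_i(t,x)=\sum_{j\in\mathbb Z}2^{j\deg P_i}\,h_{ij}(t,2^jx).$$
The terms with $j<0$ form a locally finite sum. For $j\geq0$ and bounded $x$, Lemma \ref{transport} moves $2^jx$, when $\rho(2^jx)\in I$, into a fixed ball by an element of norm $O(2^{aj})$. By invariance of $h_{ij}$, every derivative of the term of index $j$ is rapidly decreasing in $j$, uniformly on compact sets. So $h_i\in\E(E)^G$, and $f=\sum h_iP_i$.
\end{proof}

\begin{rems}
1. Condition (ii) holds when $G$ is compact, and whenever the groups $G_\C^x$ in question are connected. The latter case includes the adjoint representation of a connected group, and $SO_0(p,q)$ acting on any number of vectors.

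2. It fails for $SL(2,\R)$ acting on binary cubics: the form $u^3+v^3$ has trivial real stabilizer, and a complex stabilizer of order $3$.

3. For smooth functions that are constant on the fibres of $p$, see Luna \cite{L3}.
\end{rems}

\section{A vanishing theorem}

\subsection{Acyclic modules}

A \emph{module} is a smooth nuclear Fréchet representation of moderate growth. We write $M'$ for the continuous dual of $M$, and $H^k(G,N)$ for the cohomology of the relative Lie algebra complex $\operatorname{Hom}_K(\Lambda^\bullet(\g g/\g k),N)$. Thus $H^0(G,N)=N^G$, and $H^k(G,N)=0$ for $k>\dim G/K$. The spaces $N$ below are duals of modules, or increasing unions of such. By averaging over $K$, their short exact sequences give long exact sequences.

\begin{defi}
A module $M$ is \emph{acyclic} if $H^k(G,(M\ot\Pi)')=0$ for every $k>0$ and every module $\Pi$.
\end{defi}

If $M$ is acyclic, so is $M\ot\Pi$. Every module of a compact group is acyclic.

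Let $H$ be a closed semialgebraic reductive subgroup of $G$, and let $\ind_H^G$ denote Schwartz induction. For a Nash $H$-manifold $X$ one has $\ind_H^G\Sc(X)=\Sc(G\times_HX)$, and likewise for sections of equivariant bundles. We quote two results of Chen and Sun \cite[\S7]{CS}. For an $H$-module $M$, the relative Lie algebra homologies of $M$ and of $\ind_H^GM$ are isomorphic as topological vector spaces. For a $G$-module $\Pi$, one has $(\ind_H^GM)\ot\Pi\simeq\ind_H^G(M\ot\Pi)$.

By the closed range theorem, $H^k(G,M')=0$ for all $k>0$ if and only if the homology of $M$ is zero in positive degrees and Hausdorff in degree zero. We obtain:

A1. If an $H$-module $M$ is acyclic, so is the $G$-module $\ind_H^GM$.

A2. An acyclic $G$-module remains acyclic on restriction to $H$. The same holds for its pullback by a Nash homomorphism with finite kernel from a real reductive group.

For the last assertion, replace $\Pi$ by its invariants under the kernel.

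Put $N=(\Sc(F)\ot\Pi)'$. For a closed semialgebraic set $Y\subset F$, let $N_Y$ be the subspace of elements supported in $Y$. Then
$$N/N_Y=(\Sc(F\setminus Y)\ot\Pi)'.$$
Each element of $N$ has finite order. So each element of $N_Y$ is killed by a power of the ideal of polynomials vanishing on $Y$.

\subsection{Representations with few noncompact stabilizers}

Let $Z(F)$ be the Zariski closure of the set of $x\in F$ such that $G^x$ is noncompact. It is an invariant cone.

\begin{prop}\label{few}
If $\dim Z(F)<\frac12\dim F$, then $\Sc(F)$ is acyclic.
\end{prop}

\begin{proof}
Put $Z=Z(F)$ and keep the notation $N$ above. We first show that
\begin{equation}\label{offZ}
H^k(G,N/N_Z)=0\qquad\text{for all }k>0\text{ and all }\Pi .
\end{equation}
Choose a semialgebraic set of representatives for the orbits in $F\setminus Z$. Each representative has a compact stabilizer, which fixes a point of $G/K$; choose that point semialgebraically (see \cite[Ch.~6]{D} for both choices). This defines a semialgebraic equivariant map $\phi:F\setminus Z\to G/K$, not necessarily continuous.

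Let $Y\supsetneq Z$ be closed, invariant and semialgebraic. Then $Y\setminus Z$ contains a relatively open Nash submanifold $X$, with complement of smaller dimension, on which $\phi$ is a Nash map. The set $G\cdot X$ has the same properties, so we may take $X$ invariant. Repeating this, we get closed invariant sets $F=Y_0\supset Y_1\supset\dots\supset Y_l=Z$ such that each $X_i=Y_i\setminus Y_{i+1}$ is a Nash manifold with an equivariant Nash map to $G/K$. Thus $X_i=G\times_KX_i'$, where $X_i'$ is a fibre.

The order of transverse derivatives defines an exhaustive increasing filtration of $N_{Y_i}/N_{Y_{i+1}}$. Its quotients are the duals of $\Sc(X_i,S^j\mathcal N_i^*)\ot\Pi$, where $\mathcal N_i^*$ is the conormal bundle; this is Borel's lemma for Schwartz functions \cite[Appendix B]{AG2}. By A1 with $H=K$, these quotients have no higher cohomology. This proves (\ref{offZ}).

Let $\C[G]$ be the algebra of regular functions on $G_\C$, and let $D$ be the algebra of polynomial differential operators on $F$. Regard $N\otimes\C[G]$ as a space of functions $u:G\to N$, on which $G$ acts by $(hu)(g)=h\,u(h^{-1}g)$. Let $a\in D$ act by
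$$(a\star u)(g)=(gag^{-1})\,u(g).$$
The two actions commute, so $\mathcal M=H^k(G,N\otimes\C[G])$ is a $D$-module. (This is the construction of the Zuckerman functor in \cite{DV}.) It contains $H^k(G,N)$ as a direct summand of vector spaces. We show that $\mathcal M=0$ for $k>0$.

The representation $\C[G]$ is a direct sum of finite dimensional ones, which can be absorbed in $\Pi$. By (\ref{offZ}), every $v\in\mathcal M$ is therefore represented by a cocycle with values in $N_Z\otimes\C[G]$. The ideal $J$ of $Z$ is $G$-stable, so $v$ is killed by a power of $J$ for the action $\star$.

The Fourier transform identifies $\Sc(F)$ with $\Sc(F^*)$, up to a character that can be absorbed in $\Pi$. So $v$ is also killed by a power of the ideal of $Z(F^*)$, acting by constant coefficient operators. It follows that the characteristic variety of $D\star v$ lies in the complexification of $Z(F)\times Z(F^*)$.

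Now $F^*$ is the twist of $F$ by a Cartan involution, so $\dim Z(F^*)=\dim Z(F)$. The characteristic variety thus has dimension less than $\dim F$. Bernstein's inequality \cite{Be} gives $v=0$.
\end{proof}

\subsection{Representations with high multiplicity}

Proposition \ref{few} does not apply to sums of copies of a small representation, such as the standard representation of a classical group. They need another argument.

\begin{prop}\label{many}
Let $F$ have dimension $m$ and finite kernel. Then $\Sc(F^n)$ is acyclic for $n\geq8m+2$. If $G$ preserves a nondegenerate quadratic form on $F$, it is acyclic for $n\geq2m+1$.
\end{prop}

We need the following lemma, proved in the appendix. In it, $SO(m+1)$ acts on $F^{m+1}=F\otimes\R^{m+1}$ through the second factor.

\begin{lemme}\label{cone}
The module $\Sc(F^{m+1})^{SO(m+1)}$ is acyclic for the group $\{g\in GL(F);\ |\det g|=1\}$.
\end{lemme}

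\begin{proof}[Proof of Proposition \ref{many}]
A Fourier transform in half of the variables identifies $\Sc(F^{8m+2})$ with $\Sc((F\oplus F^*)^{4m+1})$, up to a character. Since $F\oplus F^*$ carries an invariant nondegenerate quadratic form, the first assertion follows from the second. By A2 we may assume that $G=O(F,Q)$. We argue by induction on $m$, the group being finite for $m\leq1$.

Fix $k>0$ and $\Pi$. Put $N=(\Sc(F^n)\ot\Pi)'$ and $\mathcal H=H^k(G,N)$. The oscillator representation of the metaplectic cover of $Sp(2n,\R)$ on $\Sc(F^n)$ commutes with $G$ (see \cite{KR}). So this group and its Lie algebra act on $\mathcal H$. The nilradical of the Siegel parabolic subalgebra acts, up to constants, by multiplication by the functions $q_{ij}=Q(x_i,x_j)$, and $\g{so}(n)$ acts by the infinitesimal rotations of the variables.

\emph{The algebra $\g{sp}(2n,\C)$ acts locally finitely on $\mathcal H$.} By Witt's theorem, the open set $U=\{q_{11}\neq0\}$ is a disjoint union of one or two manifolds of the form
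$$G\times_{O(F_1)}\bigl(\R_{>0}\times\R^{n-1}\times F_1^{\,n-1}\bigr),$$
where $F_1$ is a nondegenerate hyperplane. By induction and A1, $\Sc(U)$ is acyclic. Every class in $\mathcal H$ is therefore represented by a cocycle supported in $\{q_{11}=0\}$, and $q_{11}$ acts locally nilpotently on $\mathcal H$. So do its conjugates under $Sp(2n,\R)$, which span the Lie algebra. The claim follows from the Poincaré--Birkhoff--Witt theorem.

Suppose that $\mathcal H\neq0$. It then contains a finite dimensional irreducible submodule. Let $v$ be a highest weight vector, of weight $\lambda_1\geq\dots\geq\lambda_n\geq0$.

\emph{We have $\lambda_{m+1}=0$.} Under the subalgebra $\g{sp}(2m+2)$ attached to the first $m+1$ variables, $v$ generates the irreducible module $L$ of highest weight $(\lambda_1,\dots,\lambda_{m+1})$. The element $\det(q_{ij})_{i,j\leq m+1}$ kills $L$, because $m+1$ vectors of $F$ are linearly dependent.

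By the Borel--Weil theorem, $L$ is the space of sections of a homogeneous bundle on the Lagrangian Grassmannian. On the open cell these sections are vector valued polynomials in a symmetric matrix $z$, and the nilradical acts by translations. If $\lambda_{m+1}>0$, the weight $(\lambda_1-1,\dots,\lambda_{m+1}-1)$ is dominant, so its bundle has a nonzero section $e$ that is constant on the cell. Multiplying by the Plücker coordinate $\det z$, we get $e\det z\in L$. But $\det(\partial_z)\det z$ is a nonzero constant, a contradiction.

It follows that $v$ is killed by the subalgebra $\g{sp}(2n-2m)$ attached to the last $n-m$ variables. As $n-m\geq m+1$, it is killed by the Lie algebra of the group $SO(m+1)$ that rotates the last $m+1$ variables.

Let $c$ be a cocycle representing $v$, and $\bar c$ its average under $SO(m+1)$. Let $\omega$ be the Casimir operator of this compact group, and $\gamma$ its Green operator. Then $\omega c=db$ for some $b$, and $c-\bar c=\gamma\omega c=d(\gamma b)$. Finally, $\bar c$ is a cocycle with values in the dual of
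$$\Sc(F^{m+1})^{SO(m+1)}\ot\Sc(F^{n-m-1})\ot\Pi .$$
It is a coboundary by Lemma \ref{cone} and A2. Hence $v=0$, a contradiction.
\end{proof}

\section{Covariant distributions}

Let $\overline G$ be the image of $G_\C$ in $GL(F_\C)$. Let $F_\C^\circ$ be the set of points whose orbit is closed and whose stabilizer in $\overline G$ is trivial. By \cite{L1} this set is open and saturated, and on it the quotient map is a principal $\overline G$-bundle. We write $c(F)$ for the codimension of its complement.

\begin{defi}
The representation $F$ is \emph{admissible} if its kernel is finite, $\Sc(F)$ is acyclic, and $c(F)\geq\dim G/K+2$.
\end{defi}

\begin{theo}\label{main}
Let $E$ be a faithful representation containing an admissible subrepresentation $F$. For every $V$, each $T\in\D'(E,V)^G$ can be written
$$T=\theta_1P_1+\cdots+\theta_rP_r,\qquad\theta_i\in\D'(E)^G.$$
If $E$ is itself admissible, multiplication induces an isomorphism
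$$\D'(E)^G\otimes_{\P(E)^G}\P(E,V)^G\simeq\D'(E,V)^G .$$
Both statements also hold with $\Sc'$ in place of $\D'$.
\end{theo}

\begin{proof}
Write $E=F\oplus E'$, and let $C$ be the kernel of $F$. The module $\Sc(E)=\Sc(F)\ot\Sc(E')$ is acyclic. We abbreviate $\Sc'=\Sc'(E)$ and $\mathcal O=\P(E)$. We use Malgrange's theorem that the tempered distributions on a vector space form an injective module over the polynomials \cite{M}.

\emph{First step: tempered distributions, when $C$ acts trivially on $V$.} Put $R=\P(F)^G$ and $c=\dim G/K+2$. Choose a free resolution
$$\cdots\to R^{r_1}\to R^{r_0}\to\P(F,V)^G\to0 .$$
It gives an equivariant complex $\cdots\to\mathcal O^{r_1}\to\mathcal O^{r_0}\to\mathcal O\otimes V\to0$. Because $F_\C^\circ$ is a principal bundle over its quotient, this complex is exact over $F_\C^\circ\times E'_\C$, hence locally split there. So the truncated dual complex
$$0\to\mathcal O\otimes V^*\to\mathcal O^{r_0}\to\cdots\to\mathcal O^{r_{c-1}}$$
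is exact outside a set of codimension at least $c$. It is a complex of free modules of length $c$, so it is exact by the acyclicity lemma \cite[I.1.8]{PS}. Applying $\operatorname{Hom}_{\mathcal O}(\cdot,\Sc')$, we obtain an equivariant exact sequence
$$(\Sc')^{r_{c-1}}\to\cdots\to(\Sc')^{r_0}\to\Sc'\otimes V\to0 .$$

Let $Z_i$ be the kernel of the map issuing from $(\Sc')^{r_i}$, and put $Z_{-1}=\Sc'\otimes V$. For $0\leq i\leq c-1$ we have exact sequences
$$0\to Z_i\to(\Sc')^{r_i}\to Z_{i-1}\to0 .$$
By acyclicity they give injections $H^k(G,Z_{i-1})\to H^{k+1}(G,Z_i)$ for $k>0$. Hence $H^1(G,Z_0)$ embeds in $H^c(G,Z_{c-1})$, and $H^1(G,Z_1)$ embeds in $H^{c-1}(G,Z_{c-1})$. Both target groups are zero, since $c-1>\dim G/K$. Therefore the sequence
\begin{equation}\label{exact}
(\Sc'^{\,G})^{r_1}\to(\Sc'^{\,G})^{r_0}\to\Sc'(E,V)^G\to0
\end{equation}
is exact. This proves the decomposition. When $F=E$ the group $C$ is trivial, and (\ref{exact}) is the asserted isomorphism.

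\emph{Second step: tempered distributions, any $V$.} The finite normal subgroup $C$ acts faithfully on $E'_\C$. So the $C$-covariant polynomials $E'_\C\to V$ span $V$ at a general point. Choose a finite dimensional $G_\C$-stable space $W$ of such polynomials with the same property. Then $C$ acts trivially on $W$. Evaluation defines a covariant polynomial $A:E'\to\operatorname{Hom}(W,V)$ whose general value is surjective.

The transpose $\P(E',V^*)\to\P(E',W^*)$ is injective. By Malgrange's theorem, $A:\Sc'(E',W)\to\Sc'(E',V)$ is onto. Hence $\Sc(E')\otimes V^*\to\Sc(E')\otimes W^*$ is injective with closed range. Let $\Pi$ be its cokernel, which is a module. Tensoring with $\Sc(F)$ and dualizing gives an exact sequence
$$0\to(\Sc(F)\ot\Pi)'\to\Sc'(E,W)\to\Sc'(E,V)\to0 .$$
Since $\Sc(F)$ is acyclic, every $T\in\Sc'(E,V)^G$ is of the form $AT_1$ with $T_1\in\Sc'(E,W)^G$. The first step applies to $T_1$, and this gives the decomposition of $T$.

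\emph{Third step: arbitrary distributions.} A covariant distribution $T$ supported in the inverse image under $p$ of a compact set is tempered. To see this, take $B$ from Lemma \ref{transport}, and a larger ball $B'$, on which $T$ has finite order. Let $x$ lie in the support of $T$. A test function supported in a ball of centre $x$ and radius comparable to a fixed negative power of $1+|x|$ is the translate, by an element of norm $O((1+|x|)^a)$, of a test function supported in $B'$. Covariance and a partition of unity at these scales bound $T$ by a Schwartz seminorm.

Now let $(\chi_\alpha)$ be a locally finite partition of unity on $\R^s$ with compact supports. Let $(\chi'_\alpha)$ be a locally finite family of smooth functions with $\chi'_\alpha\chi_\alpha=\chi_\alpha$. For $T\in\D'(E,V)^G$, write $(\chi_\alpha\circ p)T=\sum_i\theta_{\alpha i}P_i$ with $\theta_{\alpha i}$ tempered and invariant. Then the distributions $\theta_i=\sum_\alpha(\chi'_\alpha\circ p)\theta_{\alpha i}$ decompose $T$. The same localization, applied to a relation $\sum\theta_iP_i=0$, shows that (\ref{exact}) remains exact with $\D'$ in place of $\Sc'$.
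\end{proof}

\begin{cor}\label{copies}
Let $F$ be unimodular with finite kernel, and let $n\geq\max(8\dim F,2\dim G)+2$. Then $F^n$ is admissible. So the decomposition \eqref{fact} holds in every faithful representation containing $F^n$.
\end{cor}

\begin{proof}
By Proposition \ref{many}, it suffices to bound $c(F^n)$. An element $g\neq1$ of $\overline G$ fixes a subspace of $F_\C^n$ of codimension at least $n$. So the points with nontrivial stabilizer lie in codimension at least $n-\dim G$.

By the Hilbert--Mumford criterion, a point with nonclosed orbit is conjugate to a point of the sum of the nonnegative weight spaces of some nontrivial cocharacter of a fixed maximal torus. There are finitely many such subspaces. Each has codimension at least $n$, since by unimodularity the cocharacter has a negative weight in $F_\C$. Thus $c(F^n)\geq n-\dim G\geq\dim G+2$.
\end{proof}

\section{Case of simple groups}

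In this section $G_\C$ is connected and $\g g$ is a simple real Lie algebra. Thus $\g g_\C$ is simple, or is the sum of two simple ideals exchanged by conjugation.

\begin{prop}\label{irr}
Every irreducible representation $F$ of sufficiently large dimension is admissible.
\end{prop}

\begin{proof}
The kernel of $F$ is finite.

\emph{Acyclicity.} A noncompact stabilizer has positive dimension. So $\dim Z(F)\leq\dim G+\max\dim\ker X$, where $X$ runs over the nonzero elements of $\g g$. By Proposition \ref{few}, it suffices to show that $\dim\ker X\leq\frac13\dim F$ when $\dim F$ is large.

Let $\g g_1$ be a simple ideal of $\g g_\C$, let $X_0\in\g g_1$ be a highest root vector, and let $L_\lambda$ be the irreducible $\g g_1$-module of highest weight $\lambda=\sum\lambda_i\omega_i$. The Cartan product makes $\bigoplus L_\lambda$ an integral domain, on which $X_0$ acts as a derivation. The module $L_{3\omega_i}$ contains vectors $v_0\neq0,v_1,v_2,v_3$ with $X_0v_0=0$ and $X_0v_j=v_{j-1}$. Applying powers of $X_0$, one sees that they are linearly independent over the kernel of $X_0$. With Weyl's dimension formula, this gives
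$$4\dim\ker(X_0|L_\lambda)\leq\dim L_{\lambda+3\omega_i}\leq(1+3/\lambda_i)^{\dim G}\dim L_\lambda .$$
Hence $\dim\ker(X_0|L_\lambda)\leq\frac13\dim L_\lambda$ as soon as one $\lambda_i$ is large.

The module $F_\C$ has one or two irreducible constituents, of equal dimension. When $\dim F$ is large, each is a multiple of a large $L_\lambda$ for a suitable simple ideal $\g g_1$. A nonzero $X\in\g g$ has a nonzero component in $\g g_1$, whose orbit is unbounded. So the closed cone generated by the orbit of $X$ contains a nonzero element of $\g g_1$. By Borel's fixed point theorem it contains $X_0$. The required bound follows from the semicontinuity of the rank.

\emph{Codimension.} Fix a maximal torus of $G_\C$, with Weyl group $\mathcal W$. The complement of $F_\C^\circ$ lies in a finite union of sets $G_\C\cdot L$. Here $L$ is either the fixed space of an element $t$ of the torus that acts nontrivially, or the sum of the nonnegative weight spaces of a nontrivial cocharacter $\eta$. It suffices to show that $\codim L$ tends to infinity with $\dim F$.

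If $t$ is central, it acts by a scalar on each constituent, so $\codim L\geq\frac12\dim F$. Otherwise $\beta(t)\neq1$ for some root $\beta$. The root vector $X_\beta$ maps $L$ into another eigenspace of $t$, so its rank is at most $2\codim L$. Its conjugates span a simple ideal $\g g_1$, and $\dim\g g_1F_\C\geq\frac12\dim F$. So its rank is at least $\dim F/(2\dim G)$, and $\codim L\geq\dim F/(4\dim G)$.

Taking for $t$ a general value of $\eta$, we see that at least $\dim F/(4\dim G)$ weights, counted with multiplicity, are nonzero on $\eta$. The $\mathcal W$-orbit of such a weight has sum zero, so it contains a weight that is negative on $\eta$. Hence, in the second case, $\codim L\geq\dim F/(4|\mathcal W|\dim G)$.
\end{proof}

\begin{cor}\label{simple}
Up to isomorphism and addition of trivial summands, there are only finitely many faithful representations of $G$ in which the decomposition \eqref{fact} fails for some $V$, whether in $\D'$ or in $\Sc'$.
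\end{cor}

\begin{proof}
There are finitely many representations of bounded dimension, and all representations are unimodular. If $\dim E/E^G$ is large enough, then $E$ contains either an irreducible representation to which Proposition \ref{irr} applies, or a multiple of one of the finitely many other nontrivial irreducible representations to which Corollary \ref{copies} applies. In both cases Theorem \ref{main} gives the result.
\end{proof}

\begin{cor}
Let the Lorentz group $SO_0(1,d-1)$, $d\geq3$, act on $E=(\R^d)^n$, with $n\geq2d+1$. For every rational representation $V$ of $SO(d,\C)$, both conclusions of Theorem \ref{main} hold, in $\D'$ and in $\Sc'$.
\end{cor}

\begin{proof}
The module $\Sc(E)$ is acyclic by Proposition \ref{many}. A family of vectors spanning $\C^d$ has a closed orbit and a trivial stabilizer. So $c(E)\geq n-d+1\geq d+2$, while $\dim G/K=d-1$.
\end{proof}

\begin{rems}
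1. The exceptional set in Corollary \ref{simple} can be nonempty. For $SL(2,\R)$ acting on $E=\R^2$, with $V=\C^2$, the covariant polynomials are the multiples of $x$, and the invariant distributions are the combinations of $1$ and $\delta$. The covariant distribution $(\partial_2\delta,-\partial_1\delta)$ is not of the form (\ref{fact}).

2. Unimodularity cannot simply be dropped from Corollary \ref{copies}. For $\R^\times$ acting on $\R^n$ by homotheties, $\partial_1\delta$ is covariant for a character that has no covariant polynomial.

3. We do not determine the exceptional representations. The adjoint representation, which is the subject of Problem 1 of \cite{B}, is not admissible, since its general stabilizer is a Cartan subgroup. On the other hand, Corollary \ref{copies} applies to the diagonal action on $\g g^n$ for $n$ large.
\end{rems}

\section{Appendix}

We prove Lemma \ref{cone}. Here $G=\{g\in GL(F);\ |\det g|=1\}$. Let $\Omega\subset S^2F$ be the cone of positive definite elements. The function $\det$ on $S^2F$ and the operator $\det(\partial)$ are $G$-invariant.

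Each point of $F^{m+1}$ is fixed by a reflection of $\R^{m+1}$, so $SO(m+1)$ and $O(m+1)$ have the same orbits. The polynomial invariants of $O(m+1)$ are generated by the map $x\mapsto\sum x_i\otimes x_i$, whose image is $\overline\Omega$. By Schwarz's theorem, in its version for Schwartz functions \cite[Theorem 6.1]{ADR}, our module is the space $\Sc(\overline\Omega)$ of restrictions to $\overline\Omega$ of Schwartz functions. Since $\overline\Omega$ is convex, its topology is given by the usual seminorms taken over $\overline\Omega$.

Fix a module $\Pi$, and put $M=\Sc(\overline\Omega)\ot\Pi$ and $M_0=\Sc(\Omega)\ot\Pi$. We have $\Omega=G\times_{O(m)}\R_{>0}$, so $H^k(G,M_0')=0$ for $k>0$ by A1.

Let $c$ be a cocycle of degree $k>0$ with values in $M'$. It is bounded by a seminorm
$$h\longmapsto\sup_{z\in\overline\Omega,\ |\alpha|\leq\sigma}(1+|z|)^\sigma\,\nu(\partial^\alpha h(z)),$$
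where $\nu$ is a continuous seminorm on $\Pi$. Let $\Pi'_\nu$ be the Banach space of linear forms bounded by a multiple of $\nu$.

For a large integer $j$, let $R_j$ be the Riesz kernel. It is a constant multiple of $\det(z)^{j-(m+1)/2}$ on $\Omega$, it is zero outside $\Omega$, and it satisfies $\det(\partial)^jR_j=\delta$ \cite[Ch.~VII]{FK}. Convolution with $R_j$ is an equivariant operator on $M'$, namely the transpose of $h\mapsto\int R_j(y)h(\cdot+y)\,dy$. So $c_j=R_j*c$ is a cocycle, and $c=\det(\partial)^jc_j$. It suffices to show that $c_j$ is a coboundary for one value of $j$.

Suppose that $t=j-\frac{m+1}2-\sigma$ is positive. Then $R_j$ is of class $C^\sigma$, and $c_j$ is given by the continuous function $z\mapsto\langle c,R_j(z-\cdot)\rangle$, whose components take values in $\Pi'_\nu$. If $y$ and $z-y$ lie in $\overline\Omega$, then $|y|=O(|z|)$ and $\det(z-y)\leq\det z$. The derivatives of $R_j$ of order at most $\sigma$ are products of $\det^t$ by polynomials of degree at most $m\sigma$. Therefore, on $\Omega$,
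$$c_j=\det\nolimits^{t}u_j,\qquad \|u_j(z)\|\leq C_j(1+|z|)^{(m+1)\sigma}.$$
The point is that the exponent in this bound does not depend on $j$. Thus all the $u_j$ lie in one Banach space $\mathcal B$ of cocycles with values in $M_0'$, namely the continuous ones with this growth.

Every element of $\mathcal B$ is a coboundary. Let $(\nu_l)$ be an increasing sequence of seminorms defining the topology of $M_0$. The sets of $u\in\mathcal B$ having a primitive bounded by $l\nu_l$ are closed, by weak compactness, and they cover $\mathcal B$. By Baire's theorem there is a single $l$ such that each $u_j$ equals $db_j$, with $b_j$ bounded by a multiple of $\nu_l$. This seminorm involves a fixed number of derivatives, and fixed powers of $1+|z|$ and of $1/\det z$.

Let $\chi$ be a smooth function on $\R$, equal to $0$ near $0$ and to $1$ on $[1,\infty[$. Take $j$ so large that $t$ exceeds the sum of that number of derivatives and that power of $1/\det z$. For $h\in M$, the elements $\chi(\det/\varepsilon)\det^t h$ of $M_0$ then form a Cauchy family for $\nu_l$ as $\varepsilon\to0$, and they are bounded by a fixed seminorm of $M$. So the cochains $\chi(\det/\varepsilon)\det^tb_j$ converge weakly to a cochain $b$ with values in $M'$. The multipliers are invariant, hence
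$$db=\lim_{\varepsilon\to0}\chi(\det/\varepsilon)\,c_j=c_j .$$
This proves the lemma.\qed

\end{document}
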